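# The invariant solutions of the Virasoro master equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

Aoyama constructed a Virasoro invariant anti-bracket on a fermionic extension of $Diff(S^1)/S^1$ and found that the powers of the Kähler form solve the master equation. We classify the invariant solutions in two function spaces. Those of finite Kähler norm form, modulo exact terms, a line in each even degree, and they are all exact in odd degree. Each class has a unique harmonic representative, and the Laplacian has a gap in every degree. The powers of the Kähler form have infinite norm. We place them in a BV algebra of piecewise smooth kernels and prove that they are a basis of its cohomology.

---

**1.** The Batalin-Vilkovisky (BV) formalism$^{[1]}$ can be set up on any supermanifold with a fermionic symplectic structure and a compatible density$^{[2]}$. Examples with a finite dimensional isometry group were given in ref. 3. In ref. 4 Aoyama obtained one with the Virasoro symmetry. He showed that any power series in the Kähler form $S_0$ is an invariant solution of the master equation. He also suggested that these solutions might be physical states of the topological $\sigma$-model, which are identified with harmonic forms in ref. 5.

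This leaves open whether the solutions are non-trivial, which others exist, and which are normalizable. We know of no later work that answers these questions, and we answer them here.

The closest results concern other complexes. The Gelfand-Fuks cohomology of vector fields on the circle, relative to the rotations, is generated by the Euler class and the Godbillon-Vey class, and has dimension two in each positive even degree$^{[6]}$. It allows arbitrary distributions as cochains and gives no control of the Kähler norm. We shall find dimension one, with only the Euler class surviving. Monod and Nariman found the same pattern in the bounded cohomology of the discrete group $Diff(S^1)$ $^{[7]}$.

Our proofs use neither theorem, but we borrow three ideas. The first is to kill homology by compressing and displacing supports, which goes back to Mather$^{[8]}$. The second is to resolve a complex by configurations of points, as in ref. 7. The third is the periodicity argument of cyclic homology$^{[9]}$.

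**2.** We first collect what is needed from ref. 4. Let $[L_a,L_b]=(a-b)L_{a+b}$. Let $\phi^\alpha$ be coordinates on $Diff(S^1)/S^1$ and $\sum_a e^a_\alpha d\phi^\alpha L_a$ the Cartan-Maurer form. The invariant Kähler forms are$^{[10]}$

$$\Omega_{\alpha\beta}=\sum_a f(a)e^a_\alpha e^{-a}_\beta,\qquad f(a)=Aa^3+Ba. \tag{1}$$

Their closure is the identity

$$(a-b)f(c)+(b-c)f(a)+(c-a)f(b)=0\qquad (a+b+c=0). \tag{2}$$

Throughout we assume $A>0$ and $A+B>0$. The metric is then positive, and $|f(a)|$ is comparable to $|a|^3$.

One adds fermionic coordinates $\xi^\alpha$, which transform as $d\phi^\alpha$. The anti-bracket is defined by $\omega^{\phi\phi}=0$, $\omega^{\phi\xi}=\omega^{\xi\phi}=\Omega^{\alpha\beta}$ and $\omega^{\xi\xi}=\xi^\gamma\partial_\gamma\Omega^{\alpha\beta}$. After the density is absorbed in $\Psi$, the master equation is $\Delta_0\Psi=0$, where

$$\Delta_0=(-)^i\omega^{ij}\partial_j\partial_i=[d,\Lambda],\qquad d=\xi^\alpha\frac{\partial}{\partial\phi^\alpha},\qquad \Lambda=\Omega^{\alpha\beta}\frac{\partial}{\partial\xi^\alpha}\frac{\partial}{\partial\xi^\beta}. \tag{3}$$

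This is the Koszul-Brylinski operator$^{[11]}$.

Put $\theta^a=e^a_\alpha\xi^\alpha$ for $a\neq0$. An invariant function is determined by its value at the origin, which must be rotation invariant. The invariant functions of degree $k$ are therefore the series in $\theta^{a_1}\cdots\theta^{a_k}$, with $a_1+\cdots+a_k=0$ and constant complex coefficients. There is none of degree one. Two examples of degree two are

$$S_0=\sum_a f(a)\theta^a\theta^{-a},\qquad E=\sum_a a\,\theta^a\theta^{-a}. \tag{4}$$

We call $E$ the Euler form.

**3.** Let us evaluate $\Delta_0$ on an invariant polynomial. In this section all mode indices are non-zero. With $\partial_a=\partial/\partial\theta^a$ we have

$$d=-\tfrac12\sum_{b,c}(b-c)\theta^b\theta^c\partial_{b+c},\qquad \Lambda=\sum_a\frac1{f(a)}\partial_{-a}\partial_a .$$

A double contraction in $[d,\Lambda]$ would need $b+c=0$, so none occurs. Introduce $\eta_a=f(a)\theta^{-a}$ and $\partial^a=\partial/\partial\eta_a$. The single contractions give

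$$\Delta_0=2\sum_{a+b+c=0}(a-c)f(b)\,\theta^c\partial^b\partial^a=\sum_{a+b+c=0}(a-b)f(c)\,\theta^c\partial^b\partial^a .$$

In the last step we antisymmetrized in $a,b$ and used eq. (2). Hence $\Delta_0=-2\Delta$ with

$$\Delta=\tfrac12\sum_{a+b\ne0}(a-b)\,\eta_{a+b}\,\partial^b\partial^a . \tag{5}$$

For $\Psi=\frac1{k!}\sum\Psi_{a_1\cdots a_k}\eta_{a_1}\cdots\eta_{a_k}$ this reads

$$(\Delta\Psi)_{n_1\cdots n_{k-1}}=\tfrac12\sum_j(-)^{j-1}\sum_{a+b=n_j}(a-b)\,\Psi_{a\,b\,n_1\cdots\widehat{n_j}\cdots n_{k-1}} . \tag{6}$$

We use eq. (6) for infinite series whenever its sums converge absolutely. No subtraction is made. We consider two classes of series.

We call $\Psi$ *normalizable* if its pointwise Kähler norm is finite:

$$\|\Psi\|^2=\frac1{k!}\sum|\Psi_{a_1\cdots a_k}|^2\,|f(a_1)\cdots f(a_k)|<\infty . \tag{7}$$

The sums (6) then converge absolutely by the Schwarz inequality. The Euler form is normalizable, whereas $S_0^n$ is not for any $n\ge1$.

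For the second class, realize $L_a$ as the vector field $ie^{iax}d/dx$ and represent a monomial by the kernel

$$\eta_{a_1}\cdots\eta_{a_k}\ \longleftrightarrow\ \det\big(ie^{ia_lx_j}\big). \tag{8}$$

We call $\Psi$ *piecewise smooth* if its kernel is continuous on $(S^1)^k$ and is $C^\infty$ on the closed region $x_1\le\cdots\le x_k\le x_1+2\pi$.

**Theorem 1.** *Let $\Phi_n$ be the orthogonal projection of $E^n$ on the space of normalizable invariant solutions of $\Delta\Psi=0$. Then $\Phi_n\neq0$. Every normalizable invariant solution of degree $k$ has the form*

$$\Psi=\Delta\Xi\quad(k\ \text{odd}),\qquad \Psi=\frac{\langle E^n,\Psi\rangle}{\|\Phi_n\|^2}\,\Phi_n+\Delta\Xi\quad(k=2n), \tag{9}$$

*with $\Xi$ invariant and $\|\Xi\|\le C_k\|\Psi\|$.*

*The normalizable invariant solutions of $\Delta\Psi=\Delta^\dagger\Psi=0$ are the multiples of $\Phi_n$ in degree $2n$, and there are none in odd degree. If $\Psi$ has degree $k$, lies in the domains of $\Delta$ and $\Delta^\dagger$, and is orthogonal to these solutions, then*

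$$\|\Psi\|^2\le C_k\big(\|\Delta\Psi\|^2+\|\Delta^\dagger\Psi\|^2\big). \tag{10}$$

**Theorem 2.** *The piecewise smooth invariant functions form a BV algebra $\mathcal A$, which contains $S_0$. Every solution of $\Delta\Psi=0$ in $\mathcal A$ is*

$$\Psi=\sum_n c_nS_0^n+\Delta\Xi,\qquad \Xi\in\mathcal A, \tag{11}$$

*with unique constants $c_n$. In particular no power of $S_0$ is exact.*

**4.** We reduce both theorems to vanishing statements. Add a variable $\eta_0$, and let $\delta$ be the operator (5) with all restrictions on the indices removed. It is the boundary operator of the Lie algebra $\mathcal V$ of smooth complex vector fields on the circle. With $[X,Y]=XY'-X'Y$ it satisfies

$$\delta(X\wedge u)+X\wedge\delta u=[X,u]. \tag{12}$$

On smooth antisymmetric kernels it is

$$(\delta u)(x_1,\dots,x_{k-1})=\sum_{j=1}^{k-1}(-)^{j-1}\,\partial_y u(x_1,\dots,x_j,y,x_{j+1},\dots,x_{k-1})\big|_{y=x_j}. \tag{13}$$

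We denote this complex by $C(\mathcal V)$. If $\Psi$ and $\Psi'$ are invariant and free of $\eta_0$, then

$$\delta(\Psi+\eta_0\Psi')=\Delta\Psi+\eta_0(\iota\Psi-\Delta\Psi'),\qquad \iota=\sum_a a\,\partial^{-a}\partial^a . \tag{14}$$

Thus $\delta^2=0$ gives $\Delta^2=0$ and $[\iota,\Delta]=0$.

Let $R$ be a $\Delta$-complex of invariant functions on which $\iota$ acts as a chain map. By eq. (14), $\iota$ is the connecting map of the exact sequence $0\to\eta_0R\to R\oplus\eta_0R\to R\to0$. Suppose that $R\oplus\eta_0R$ has no $\delta$-homology in positive degree. Then $\iota:H_k(R)\to H_{k-2}(R)$ is bijective for $k\geq2$. Since $R_0=\mathbf C$ and $R_1=0$, we get

$$H_{2n+1}(R)=0,\qquad \iota^n:H_{2n}(R)\xrightarrow{\ \sim\ }\mathbf C . \tag{15}$$

For Theorem 1 we take $R=\mathcal D$, the space of normalizable $\Psi$ for which $\Delta\Psi$ is normalizable. Each coefficient (6) is a bounded functional, so $\Delta$ is a closed operator on $\mathcal D$. The operator $\iota$ is bounded, because $\|\partial^a\|=|f(a)|^{-1/2}$ and $\sum a/f(a)<\infty$. Its adjoint is multiplication by $E$. Hence $E^n$ is normalizable, and in degree $2n$

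$$\iota^n\Psi=\langle E^n,\Psi\rangle . \tag{16}$$

**Lemma 1.** *Polynomials are dense in $\mathcal D$ for the graph norm $\|\Psi\|+\|\Delta\Psi\|$.*

*Proof.* Put $\ell=\sum|a_j|$. Let $\kappa_N$ multiply a monomial by $1$ for $\ell\le N$, by $2-\log\ell/\log N$ for $N\le\ell\le N^2$, and by $0$ for $\ell\ge N^2$. Then $\kappa_N\Psi$ is a polynomial and $\kappa_N\to1$ strongly.

Replace an index $n$ by a pair $a,b$ with $a+b=n$ and $|a|\le|b|$. This increases $\ell$ by at most $2|a|$. The multiplier changes by at most $2|a|/(|n|\log N)$, and it does not change if $|n|>N^2$. The Schwarz inequality in eq. (6) gives

$$\|[\Delta,\kappa_N]\|^2\le\frac{C}{\log^2N}\sup_{|n|\le N^2}\ \sum_{\substack{a+b=n\\|a|\le|b|}}\frac{|n|^3(a-b)^2}{|a|^3|b|^3}\,\frac{a^2}{n^2}.$$

The summand is at most $4|n|/|ab|$, so the sum is $O(1+\log|n|)$. The commutator therefore tends to zero in norm, and $\Delta\kappa_N\Psi\to\Delta\Psi$. ∎

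For any complex $C$ with a norm in each degree, we write $\widehat C$ for its completion in the graph norm and $\widehat H(C)$ for the homology of $\widehat C$. We divide by the actual boundaries, not by their closure. Bounded chain maps, and bounded homotopies between them, extend to the completions. All bounds may depend on the degree.

Give $C(\mathcal V)$ the Hilbert tensor norms of the Sobolev space $H^{3/2}$. On invariants free of $\eta_0$ they are equivalent to the norm (7). Averaging over rotations is a bounded chain projection. By Lemma 1 and eq. (14), its image in $\widehat C(\mathcal V)$ is $\mathcal D\oplus\eta_0\mathcal D$. So eq. (15) holds for $\mathcal D$ once we show

$$\widehat H_k(C(\mathcal V))=0\qquad(k\ge1). \tag{17}$$

This is done in the next two sections.

**5.** We begin with vector fields that vanish on a finite set $Q\subset S^1$. Fix $0<\nu<1$, write $|x-y|$ for the distance on the circle, and put

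$$\|X\|_Q^2=\int dx\prod_{q\in Q}|x-q|^{-\nu}\Big(|X(x)|^2+|X'(x)|^2+\int dy\,\frac{|X'(x)-X'(y)|^2}{|x-y|^2}\Big). \tag{18}$$

For empty $Q$ this is equivalent to the $H^{3/2}$ norm. Kernels are given the corresponding Hilbert tensor norms. We need two properties of the norm (18).

First, multiplication by a smooth function is bounded. This follows from the Leibniz rule and Hardy's inequality

$$\int dy\,\frac{|X(x)-X(y)|^2}{|x-y|^2}\le4\int|X'|^2 .$$

For a diffeomorphism $g$ we have $(g_*X)'=(X'+Xg''/g')\circ g^{-1}$. A change of variables then gives $\|g_*X\|_{gQ}\le C\|X\|_Q$, uniformly over compact smooth families of $g$.

Second, let $U$ be a small arc centred at $q\in Q$, and put

$$[X]_U^2=\iint_{U\times U}\frac{|X'(x)-X'(y)|^2}{|x-y|^2}\,|x-q|^{-\nu}\,dx\,dy .$$

Let $m_j$ be the mean of $X'$ over the concentric arc of length $2^{-j}|U|$. The Schwarz inequality gives

$$|m_j-m_{j+1}|\le C2^{-j\nu/2}[X]_U,\qquad \int_U|X'-m_0|^2|x-q|^{-\nu}dx\le C[X]_U^2 .$$

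Summing over $j$ we find $|X'(q)-m_0|\le C[X]_U$. Hence

$$|X(q)|+|X'(q)|\le C\|X\|_Q . \tag{19}$$

Let $\chi_q$ be a cutoff supported in $U$ and equal to one near $q$. The same estimates give

$$\|\chi_qX\|_Q\le C\big(|X'(q)|+[X]_U\big)\qquad\text{if }X(q)=0. \tag{20}$$

Indeed, the right side controls the weighted $L^2$ norms of $X$ and $X'$ on $U$. The pairs $x,y\in U$ in eq. (18) are then treated as in the first property. For the other contributing pairs, $|x-y|$ is bounded below.

Let $\mathcal V_Q$ be the subalgebra of fields vanishing on $Q$. Its complex $C(\mathcal V_Q)$ consists of the smooth kernels that vanish when an argument lies in $Q$. The map $X\mapsto(X'(q))_{q\in Q}$ is a homomorphism of $\mathcal V_Q$ onto the abelian algebra $\mathbf C^Q$.

**Lemma 2.** *For non-empty $Q$ and the norm (18), this map induces isomorphisms $\widehat H_k(C(\mathcal V_Q))\simeq\bigwedge^k\mathbf C^Q$.*

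*Proof.* Choose a real field $Z$ equal to $x-q$ on the arc $U$ around each $q\in Q$. We require that it have exactly one further zero $p$ in each component of $S^1\setminus Q$, and that it equal $-(x-p)$ near $p$. Call $P$ the set of these attracting zeros.

The fields $\chi_qZ$ have disjoint supports, so they commute. By eq. (19), $\pi X=\sum_qX'(q)\chi_qZ$ is a bounded projection on their span. Thus $C(\mathcal V_Q)$ is the direct sum of $\bigwedge\mathbf C^Q$, with zero differential, and the subcomplex $\mathcal N$ with $\mathcal N_k=\ker\pi^{\otimes k}$. We must show that $\widehat H(\mathcal N)=0$.

Let $g_n$ denote the action of the flow of $Z$ at time $n$. On $U$ we have $(g_nX)'(x)=X'(q+e^{-n}(x-q))$, so that $[g_nX]_U\le e^{-n\nu/2}[X]_U$. With $\chi=\sum_q\chi_q$, eq. (20) gives

$$\|\chi g_nX\|_Q\le C\Big(\sum_q|X'(q)|+e^{-n\nu/2}\|X\|_Q\Big). \tag{21}$$

Put $Y_0=(1-\chi)X$, and $Y_j=g_1(\chi g_{j-1}X)-\chi g_jX$ for $j\ge1$. Then

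$$g_nX=\chi g_nX+\sum_{j=0}^n g_{n-j}Y_j . \tag{22}$$

Each $Y_j$ obeys the bound (21) with $j$ in place of $n$, and is supported in a fixed compact subset of $S^1\setminus Q$.

After a bounded time the flow carries this subset into the linear zones around $P$. For fields supported there, the squared norm is comparable to a sum of integrals $\iint_{\mathbf R^2}|Y'(x)-Y'(y)|^2|x-y|^{-2}dx\,dy$, one for each zone. Linear contractions preserve these integrals. Hence $\|g_lY_j\|_Q\le C\|Y_j\|_Q$ for all $l\ge0$, and $g_lY_j$ is supported within $Ce^{-l}$ of $P$.

It follows from eq. (22) that $\|g_n\|\le C(n+1)$ on $\mathcal V_Q$. On $\ker\pi$ we separate the terms with $j\le n/2$ and obtain

$$g_n=g_n^{(1)}+g_n^{(2)},\qquad\|g_n^{(1)}\|\le C,\qquad\|g_n^{(2)}\|\le Ce^{-n\nu/4}. \tag{23}$$

The range of $g_n^{(1)}$ is supported within $\epsilon=Ce^{-n/2}$ of $P$.

We now displace these supports. Choose a real field $\tilde Z$ which vanishes near $Q$ and is non-zero at every point of $P$. Let $\tilde g_s$, $0\le s\le1$, be the action of its flow. Suppose that $Y$ and $\tilde Y$ are supported within $\epsilon$ of $P$, with $\epsilon$ small. For $|s-s'|\ge\sqrt\epsilon$, the supports of $\tilde g_sY$ and $\tilde g_{s'}\tilde Y$ are at distance at least $|s-s'|/C$. Only the cross terms of the double integral in eq. (18) then contribute to their inner product. Since $\int|(\tilde g_sY)'|\le C\sqrt\epsilon\,\|Y\|_Q$, we get for all $s,s'$

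$$|\langle\tilde g_sY,\tilde g_{s'}\tilde Y\rangle_Q|\le C\min\Big(1,\frac{\epsilon}{|s-s'|^2}\Big)\|Y\|_Q\|\tilde Y\|_Q . \tag{24}$$

The operators $\tilde g_s$ are uniformly bounded. The same estimate therefore holds for tensors in which one specified factor is supported within $\epsilon$ of $P$. Integrating over $s$ and $s'$, we see that $\int_0^1\tilde g_s^{\otimes k}ds$ has norm at most $C\epsilon^{1/4}$ on such tensors.

Consider the chain map

$$T=\int_0^1(\tilde g_sg_n)^{\otimes k}ds .$$

Any $u\in\mathcal N_k$ equals $\sum_{j=1}^k\big(\pi^{\otimes(j-1)}\otimes(1-\pi)\otimes1^{\otimes(k-j)}\big)u$, and the $j$-th term has its $j$-th factor in $\ker\pi$. Apply eq. (23) to that factor and the bound $C(n+1)$ to the others. This gives

$$\|Tu\|_Q\le C(n+1)^{k-1}\big(e^{-n/8}+e^{-n\nu/4}\big)\|u\|_Q . \tag{25}$$

Fix $n$ so that the right side is at most $\frac12\|u\|_Q$.

Integrating eq. (12) along the two flows gives $1-T=\delta h+h\delta$, where

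$$hu=Z\wedge\int_0^n g_tu\,dt+\tilde Z\wedge\int_0^1ds\int_0^s\tilde g_tg_nu\,dt .$$

This operator is bounded. Both $h$ and $T$ preserve $\mathcal N$, because $\mathcal N$ is an ideal and the flows preserve the numbers $X'(q)$. If $z\in\widehat{\mathcal N}_k$ is a cycle, then $y=\sum_{j\ge0}T^jz$ converges in the graph norm to a cycle, and $z=(1-T)y=\delta hy$. ∎

**6.** We now remove the set $Q$ by letting its points move. Fix the degree $k\geq 1$ in eq. (17), and take $\nu=1/(2k)$ and $m=k+1$.

Choose open arcs $U_1,\dots,U_m$ with disjoint closures and centres $q_i^0$. Choose real fields $V_i$ with disjoint supports, such that $V_i=1$ near the closure of $U_i$. Finally choose $\mu_i\in C_c^\infty(U_i)$ with integral one.

For $J\subset\{1,\dots,m\}$, let $C(J)$ be the space of smooth compactly supported families $u(q)\in C(\mathcal V)$, with $q\in\prod_{i\in J}U_i$. Its norm is

$$\|u\|^2=\int dq\,\|u(q)\|^2_{\{q_i:\,i\in J\}} .$$

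In particular $C(\emptyset)=C(\mathcal V)$. Let $v_i$, $v_i'$ and $v_i''$ evaluate a kernel, and its first and second derivatives, in the first argument at $q_i$. Eq. (13) gives

$$\delta v_i+v_i\delta=v_i'v_i,\qquad \delta v_i'+v_i'\delta=v_i''v_i . \tag{26}$$

It follows that

$$\delta_J=\delta+\sum_{i\in J}\frac{\partial}{\partial q_i}\circ v_i \tag{27}$$

is nilpotent. The maps $r_i=\int dq_i$ and $r_i'=\int dq_i\,v_i'$ send $C(J)$ to $C(J\setminus i)$. They are bounded, the second by eq. (19). The first commutes with the differentials. The second anticommutes with them, by eq. (26) and an integration by parts. For each $I\subset J$ we thus have a functional

$$\tau_I=\prod_{i\in I}r_i'\prod_{i\in J\setminus I}r_i$$

on the homology in degree $|I|$.

**Lemma 3.** *For non-empty $J$, the $\tau_I$ with $|I|=l$ form a system of linear coordinates on $\widehat H_l(C(J))$.*

*Proof.* This is Shapiro's lemma with bounds. Let $Q=\{q_i^0:i\in J\}$. Let $\gamma_q$ be the action of the product of the flows of the $V_i$ at times $q_i-q_i^0$. Every element of $C(J)$ can be written uniquely as

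$$u(q)=\sum_{I\subset J}\Big(\bigwedge_{i\in I}V_i\Big)\wedge\gamma_qu_I(q),\qquad u_I(q)\in C(\mathcal V_Q).$$

By section 5, $\|u\|^2$ is comparable to $\sum_I\int dq\,\|u_I(q)\|_Q^2$.

Apply $\delta_J$ to this expression. The terms $[V_i,\cdot\,]$ produced by eq. (12) cancel against $\partial\gamma_q/\partial q_i=-[V_i,\gamma_q\,\cdot\,]$. What remains is the differential of the tensor product of $C(\mathcal V_Q)$ with the two-term complexes

$$V_i\,w(q_i)\longmapsto w'(q_i),\qquad w\in C_c^\infty(U_i).$$

Each of these retracts onto $\mathbf C\mu_i$ by the homotopy $w\mapsto V_i\int^{q_i}(w-\mu_i\int w)$, which is bounded in $L^2$. So $u\mapsto\prod_i\mu_i(q_i)\,\gamma_qu$ is a bounded homotopy equivalence from $C(\mathcal V_Q)$ to $C(J)$.

A diffeomorphism preserves the derivative of a vector field at a zero. The $\tau_I$ therefore pull back, up to signs, to the coordinates of $\bigwedge^l\mathbf C^Q$, and Lemma 2 applies. ∎

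Form the double complex

$$\mathcal B_{p,l}=\bigoplus_{|J|=p}\widehat C_l(J),\qquad 0\le p\le m .$$

Its horizontal differential $r$ is the alternating sum of the $r_i$. We claim that the rows with $l\le k$ are exact for $p<m$.

For $i\notin J$ define $\sigma_i:C_l(J)\to C_l(J\cup i)$ by $\sigma_iu=\mu_i(q_i)u$. A squared tensor norm (18) is the integral of a non-negative density, independent of $Q$, against $\prod_{j}\prod_{q\in Q}|x_j-q|^{-\nu}$. Hölder's inequality gives

$$\int dq\prod_{j=1}^l|x_j-q|^{-\nu}\le\int dq\,|q|^{-l\nu}<\infty\qquad(l\le k). \tag{28}$$

So $\sigma_i$ is bounded. Its commutator with the differential is $\mu_i'v_i+\mu_iv_i'$, which is bounded by eqs (19) and (28). Hence $\sigma_i$ extends to these rows.

Give $\sigma_i$ the usual alternating signs, and set it to zero when $i\in J$. Then $r\sigma_i+\sigma_ir$ preserves each summand, and it is the identity on those with $i\notin J$. The product $\prod_i(1-r\sigma_i-\sigma_ir)$ is homotopic to the identity and vanishes for $p<m$. This proves the claim. The total complex therefore has no homology in degree $k$.

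Next take the vertical homology first, for $l\le k$. By Lemma 3, $E^1_{p,l}$ for $p\geq1$ has coordinates labelled by the pairs $I\subset J$ with $|I|=l$ and $|J|=p$. Moreover $\tau_Ir_j=\tau_I$ for $j\notin I$.

For fixed $I$, the sets $J\supset I$ form the augmented chain complex of a simplex with $m-l\geq1$ vertices, which is exact. Two facts follow:

- $E^2_{p,l}=0$ for $p\ge2$ and $l\le k$.
- The map $E^1_{2,k}\to E^1_{1,k}$ is onto, since $I$ is then non-empty. So the map $E^1_{1,k}\to E^1_{0,k}$ is zero.

Thus no non-zero differential reaches $E^1_{0,k}=\widehat H_k(C(\mathcal V))$, and this space injects into the total homology of degree $k$. This proves eq. (17).

*Proof of Theorem 1.* By eqs (15) and (16), every normalizable solution of odd degree is exact. In degree $2n$ the exact solutions are precisely those orthogonal to $E^n$, and they have codimension one among all solutions. This gives $\Phi_n\ne0$ and eq. (9).

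In particular $\Delta$ has closed range in every degree, so the open mapping theorem gives the bound on $\Xi$. A solution is annihilated by $\Delta^\dagger$ exactly when it is orthogonal to this range, that is, when it is a multiple of $\Phi_n$.

For eq. (10) write $\Psi=\Delta\Xi+\Psi'$, with $\Psi'\perp\ker\Delta$ and $\|\Xi\|\le C\|\Delta\Xi\|$. The closed range gives $\|\Psi'\|\le C\|\Delta\Psi\|$. Finally

$$\|\Delta\Xi\|^2=\langle\Delta^\dagger\Psi,\Xi\rangle\le C\|\Delta^\dagger\Psi\|\,\|\Delta\Xi\| .\qquad∎$$

**7.** We turn to Theorem 2. Let $\mathcal K$ be the space of all rotation invariant, antisymmetric, piecewise smooth kernels, with $\eta_0$ allowed. It is closed under the exterior product. It is also closed under integration over one argument, which is $\partial^0$ up to a factor. Hence $\mathcal K=\mathcal A\oplus\eta_0\mathcal A$.

The kernel of $S_0=2\sum_{a>0}\eta_a\eta_{-a}/f(a)$ is $4i\sum_{a>0}\sin(at)/f(a)$, with $t=x_2-x_1$. It is continuous, and $-A\partial_t^3+B\partial_t$ maps it to a constant on $0<t<2\pi$. It is therefore smooth on $[0,2\pi]$, and $S_0\in\mathcal A$.

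Let us check the convergence of the mode sums. Take a Fourier coefficient of $u\in\mathcal K$ in $x_3,\dots,x_k$. The result has the form $e^{inx_1}w(x_2-x_1)$, where $w$ is continuous, periodic and smooth on $[0,2\pi]$. By antisymmetry $w(0)=0$, and the two one-sided derivatives of $w$ at $0$ agree. Its Fourier coefficients are thus $O(|b|^{-3})$. So the sums defining $\delta u$ converge absolutely, and they agree with eq. (13), where the derivative may be taken from the right. Absolute convergence also shows that $\Delta$ is of second order on $\mathcal A$, since each term of eq. (5) is.

Introduce the gaps $t_j=x_{j+1}-x_j$, with $x_{k+1}=x_1+2\pi$. They range over the simplex $t_j\ge0$, $\sum t_j=2\pi$. Let $F_k$, $k\geq 1$, be the space of smooth functions on this simplex. A continuous antisymmetric kernel vanishes on every face. By Hadamard's lemma,

$$u=t_1t_2\cdots t_k\,w(t_1,\dots,t_k),\qquad w\in F_k . \tag{29}$$

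This identifies $\mathcal K_k$ with $\ker(1-\lambda)\subset F_k$, where

$$(\lambda w)(t_1,\dots,t_k)=(-)^{k-1}w(t_2,\dots,t_k,t_1).$$

Let $d_j:F_k\to F_{k-1}$ insert a zero as the $j$-th argument, and put $F_0=0$. Define

$$D'=\sum_{j=1}^{k-1}(-)^{j-1}d_j,\qquad D=\sum_{j=1}^{k}(-)^{j-1}d_j,\qquad N=\sum_{j=0}^{k-1}\lambda^j .$$

In eq. (13) the derivative must act on the vanishing gap in eq. (29). Hence $\delta$ becomes $D'$.

One has $d_j\lambda=-\lambda d_{j-1}$ for $j\ge2$, and $d_1\lambda=(-)^{k-1}d_k$. These are the relations of a cyclic complex, and they give the standard identities$^{[9]}$

$$D^2=D'^2=0,\qquad(1-\lambda)D'=D(1-\lambda),\qquad D'N=ND . \tag{30}$$

So $\delta$ is a nilpotent operator on $\mathcal K$. By eq. (14), $\mathcal A$ is a BV algebra on which $\iota$ acts as a chain map.

Take a smooth function $\kappa$ with $\kappa(0)=1$ which vanishes near $2\pi$, and define

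$$(sw)(t_0,\dots,t_k)=\kappa(t_0)\,w\Big(\frac{2\pi t_1}{2\pi-t_0},\dots,\frac{2\pi t_k}{2\pi-t_0}\Big).$$

Then $d_1s=1$ and $d_{j+1}s=sd_j$. Hence $s$ contracts both $(F,D)$ and $(F,D')$. By eq. (30) there are exact sequences of complexes

$$0\to\ker(1-\lambda)\to(F,D')\xrightarrow{1-\lambda}\mathrm{im}(1-\lambda)\to0,$$

$$0\to\mathrm{im}(1-\lambda)\to(F,D)\xrightarrow{\ N\ }\ker(1-\lambda)\to0 .$$

The homology of $\ker(1-\lambda)$ is therefore the same in degrees $k$ and $k-2$. This complex is zero in degrees $\le0$, so it is acyclic. Thus $\mathcal K$ has no homology in positive degree, and eq. (15) holds for $R=\mathcal A$.

It remains to examine the solutions of ref. 4. We have $\Delta S_0=0$, since there is no invariant of degree one. The coefficients of $\Delta S_0^2$ are proportional to the left side of eq. (2), divided by $f(a)f(b)f(c)$, so they vanish. As $\Delta$ is of second order, $\Delta S_0^n=0$ for all $n$. From $\iota(\eta_a\eta_{-a})=2a$ we find

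$$\iota^nS_0^n=4^n(n!)^2\sum_{0<a_1<\cdots<a_n}\ \prod_{j=1}^n\frac1{Aa_j^2+B}. \tag{31}$$

This number is finite and positive. Theorem 2 now follows from eq. (15), with

$$c_n=\frac{\iota^n\Psi_{2n}}{\iota^nS_0^n}, \tag{32}$$

where $\Psi_{2n}$ is the component of $\Psi$ of degree $2n$. ∎

The theorem also settles the non-linear form of the master equation. Normalize the anti-bracket so that it measures the failure of $\Delta$ to be a derivation. Let $W$ be an even formal series with components in $\mathcal A$ and no constant term. Then

$$\Delta W+\tfrac12\{W,W\}=0 \tag{33}$$

is equivalent to $\Delta e^W=0$. Call two solutions equivalent if they are joined by a path of solutions with $\dot W_t=\Delta Y_t+\{W_t,Y_t\}$. Here $Y_t$ is odd, and all components are polynomial in $t$. This is the usual action of canonical transformations.

*Every solution of eq. (33) is equivalent to exactly one power series $G(S_0)$ with $G(0)=0$.*

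Indeed, Theorem 2 applied in each degree gives $e^W=e^{G(S_0)}+\Delta\Xi$. We may then take $e^{W_t}=e^{G(S_0)}+t\Delta\Xi$ and $Y_t=e^{-W_t}\Xi$. Conversely, along any such path the derivative of $e^{W_t}$ is $\Delta(e^{W_t}Y_t)$. The constants (32) of $e^{W_t}$ do not change, and they determine $G$.

**8.** We have classified the invariant solutions of the Virasoro master equation in two settings. Among piecewise smooth functions, the solutions of ref. 4 are independent modulo exact terms and account for every class. They are not normalizable. The normalizable invariant harmonic states are $\Phi_0=1$, $\Phi_1=E$, $\Phi_2,\dots$, one in each even degree. In both settings the class of a solution is measured by its pairing with a power of the Euler form.

We have no closed formula for $\Phi_n$ with $n\ge2$, and we have not shown that the gap in eq. (10) is uniform in the degree. The case $A=0$, in which the sums (6) can diverge on normalizable functions, is not covered.
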